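# A Short Proof for Multiple-Edge-Fault-Tolerant Approximate Shortest-Path Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be an undirected graph with $n$ vertices, $m$ edges and positive real weights, and let $s$ be one of its vertices. For every integer $f\ge 1$, Bilò, Gualà, Leucci and Proietti constructed a subgraph with $O(fn)$ edges that preserves all distances from $s$ within a factor of $2|F|+1$ after the failure of any set $F$ of at most $f$ edges. Their subgraph is a union of $f+1$ minimum spanning forests, and their proof builds an approximate replacement path and compares it with an optimal one.

We give a shorter proof, which builds no such path. We label each vertex with one of at most $|F|+1$ numbers. If the stretch were too large, the pigeonhole principle would leave a wide gap among the labels, and the cut at this gap would contain $f+1$ failed edges. The only fact we need about minimum spanning forests is that they contain a lightest edge of every cut.

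## 1 Introduction

Let $G=(V(G),E(G),w)$ be a connected undirected graph with $n$ vertices, $m$ edges and positive real weights, and fix a source vertex $s$. A *shortest-path tree* (SPT) rooted at $s$ is the sparsest way to keep optimal routes from $s$, but the loss of any one of its edges disconnects it. One therefore looks for a few additional edges that keep the routes short when several edges fail. Exact distances may require a dense subgraph even for one failure, so some stretch has to be allowed.

For a subgraph $X$ of $G$, write $d_X(v)$ for the distance from $s$ to $v$ in $X$, which is $+\infty$ if there is no path. A spanning subgraph $H$ of $G$ is an *$f$-edge-fault-tolerant $\sigma$-approximate SPT* ($f$-EFT $\sigma$-ASPT) if

$$d_{H-F}(t)\le \sigma\, d_{G-F}(t)\qquad\text{for all } t\in V(G) \text{ and all } F\subseteq E(G) \text{ with } |F|\le f .$$

The stretch $\sigma$ may depend on $|F|$. In this paper we give a new analysis of the $f$-EFT $(2|F|+1)$-ASPT of Bilò, Gualà, Leucci and Proietti [4].

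### 1.1 Related Work

For one edge failure, the swap edges of Nardelli, Proietti and Widmayer [11] yield stretch $3$ with at most $2(n-1)$ edges. Baswana and Khanna [1] obtained stretch $3$ for one vertex failure with $O(n\log n)$ edges. The stretch was later lowered to $1+\varepsilon$, for either kind of failure, with $O(\varepsilon^{-2}n\log n)$ edges [3].

For a constant number $f$ of edge failures in unweighted graphs, Parter and Peleg [12] gave a structure with $O(fn)$ edges, stretch $3(f+1)$ and an additive error of $(f+1)\log n$. The result of [4] keeps this size, lowers the stretch to $2|F|+1$, removes the additive error, and holds for all $f$ and all positive weights.

To our knowledge, [4] contains the only earlier proof of that result. Our comparisons and lemma numbers refer to its arXiv version. That proof takes a *minimum spanning forest* (MSF) $M$ of the damaged structure under auxiliary weights, and proceeds in four steps.

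1. It shows, with a tie-breaking rule, that $M$ is also an MSF of the whole damaged graph.
2. It bounds the length of the $s$–$t$ path in $M$, by induction over the fragments of the SPT that the path visits and the lowest common ancestors within them.
3. It compares this path with an optimal one, by extracting a subpath from each and applying a cycle exchange.
4. It bounds the auxiliary weights along the optimal path.

### 1.2 Our Results

We prove the following.

- The main theorem of [4], for the same algorithm and with ties broken arbitrarily (Theorem 3). The proof consists of two triangle inequalities and one application of the pigeonhole principle. It uses no MSF of a damaged graph, no induction, and no comparison between two paths.
- At no extra cost, the finer estimate $d_{H-F}(t)\le k\,d_{G-F}(t)+(k+1)\,d_G(t)$, where $k\le |F|$ counts the failed edges of the SPT.
- The same estimate for the particular path reported by the distance oracle of [4] (Corollary 4). Thus the new proof can replace the old one there as well.

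The algorithm and its auxiliary weights are due to [4], as are the use of the fragments of the SPT and the observation that each forest contributes its own edge to a cut. Our Lemma 1(a) is a one-edge counterpart of the estimate in their Lemma 2, and our Lemma 1(b) slightly sharpens their Lemma 4. What is new is the labelling and the choice of the cut in our Lemma 2.

The running time is stated in [4] as $O(fm\,\alpha(m,n))$, where $\alpha$ is the inverse Ackermann function. The proof given there counts the MSF computations but not the initial SPT. We prove the same bound and list the SPT separately. It costs $O(m+n\log n)$ time for real weights [9], and $O(m)$ time for integer weights on a word RAM [14], in both cases with linear space.

### 1.3 Other Related Work on Fault-Tolerant Structures and Oracles

Removing $f+1$ spanning forests one after the other is the classical way to obtain a sparse connectivity certificate [10, 15]. Chechik, Langberg, Peleg and Roditty [6] do the same with spanners. The principle that $k$ deletions leave only $k+1$ pieces to be crossed is familiar from bounds on the diameter of a graph after edge deletions [7, 13]. Cutting at an empty interval of distance values is also a standard device.

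Among later works, Bilò, Cohen, Friedrich and Schirneck [2] adapted the construction of [4] to an $(f+2)$-approximate diameter oracle. Das and Gupta [8] gave a single-source oracle for two edge failures with stretch $1+O(\varepsilon)$ and size $\widetilde O(n\sqrt n)$.

## 2 An $f$-EFT $(2|F|+1)$-ASPT and Its Analysis

In this section we recall the construction of [4] and bound its stretch.

> **Algorithm 1** (from [4]).
>
> 1. Compute an SPT $T$ of $G$ rooted at $s$.
> 2. Set $w'(u,v)=0$ for each edge of $T$, and $w'(u,v)=d_G(u)+w(u,v)+d_G(v)$ for every other edge.
> 3. For $i=0,\dots,f$, let $M_i$ be the edge set of an MSF, with respect to $w'$, of $G_i=G-(M_0\cup\dots\cup M_{i-1})$.
> 4. Return the spanning subgraph $H$ of $G$ with edge set $M_0\cup\dots\cup M_f$.

Distances always refer to $w$, and MSFs to $w'$. The sets $M_i$ are pairwise disjoint. Moreover, $T$ is the only spanning tree of $w'$-weight $0$, so $M_0=E(T)$ and $T\subseteq H$.

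An edge *leaves* a vertex set $S$ if exactly one of its endpoints is in $S$. We use the following textbook fact.

**Cut property.** *If an edge $e$ of a graph leaves $S$, then every MSF of that graph has an edge that leaves $S$ and is no heavier than $e$.*

Indeed, the forest path between the endpoints of $e$ contains an edge leaving $S$. If that edge were heavier than $e$, replacing it by $e$ would give a lighter spanning forest.

Now fix a set $F$ of at most $f$ edges and a vertex $t$. We may assume that $G-F$ has a shortest $s$–$t$ path $\pi$, since otherwise there is nothing to prove. Put

$$k=|F\cap E(T)|,\qquad L=d_{G-F}(t)+d_G(t).$$

The forest $T-F$ consists of $k+1$ trees. Let $r(v)$ be the root of the tree containing $v$, that is, its vertex closest to $s$ in $T$. The tree path between $r(v)$ and $v$ lies in $H-F$. It is part of a shortest path from $s$ to $v$ in $G$, so its length is at most $d_G(v)$. We define the *label* of $v$ as

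$$\varphi(v)=d_{H-F}\big(r(v)\big)\in[0,+\infty].$$

All vertices of a tree of $T-F$ have the same label, and $\varphi(s)=0$. The first lemma collects the two triangle inequalities we need.

**Lemma 1.**

*(a) Every edge $(u,v)$ of $H-F$ satisfies $\varphi(v)\le\varphi(u)+w'(u,v)$.*

*(b) Every edge $e$ of $\pi$ satisfies $w'(e)\le L$.*

*Proof.* Both claims are trivial for edges of $T-F$, whose endpoints have equal labels and whose $w'$-weight is $0$. So consider an edge $(u,v)$ outside $T$.

(a) In $H-F$ we can walk from $r(u)$ down to $u$, across to $v$, and up to $r(v)$. This walk has length at most $d_G(u)+w(u,v)+d_G(v)=w'(u,v)$.

(b) Say that $\pi$ visits $u$ before $v$. Then $d_G(u)\le w(\pi[s,u])$ and $d_G(v)\le w(\pi[v,t])+d_G(t)$. Hence $w'(u,v)\le w(\pi)+d_G(t)=L$. ∎

The next lemma is the core of the proof.

**Lemma 2.** $\varphi(t)\le kL$.

*Proof.* Suppose that $\varphi(t)>kL$. Then $s$ and $t$ lie in different trees of $T-F$, and neither of their labels is in $(0,kL]$. Only $k-1$ other trees remain, so one of the $k$ intervals $(jL,(j+1)L]$, with $0\le j<k$, contains no label. For this $j$, let

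$$S=\{v:\varphi(v)\le jL\}.$$

We have $s\in S$ and $t\notin S$, and every label outside $S$ exceeds $(j+1)L$. By Lemma 1(a),

$$\text{every edge of } H-F \text{ that leaves } S \text{ has } w'\text{-weight greater than } L. \tag{1}$$

Some edge $e$ of $\pi$ leaves $S$. It is not in $F$, and $w'(e)\le L$ by Lemma 1(b), so by (1) it is not in $H$. Hence $e$ belongs to every graph $G_i$. By the cut property, each of the $f+1$ disjoint sets $M_i$ contains an edge that leaves $S$ and has $w'$-weight at most $L$. By (1), all these edges are in $F$, which contradicts $|F|\le f$. ∎

The theorem now follows.

**Theorem 3.** *Algorithm 1 returns an $f$-EFT $(2|F|+1)$-ASPT of $G$ with at most $(f+1)(n-1)$ edges. Besides the computation of $T$, it takes $O(fm\,\alpha(m,n))$ time and $O(m)$ space.*

*Proof.* Going from $s$ to $r(t)$ and then down to $t$, and using Lemma 2, we get

$$d_{H-F}(t)\le\varphi(t)+d_G(t)\le k\,d_{G-F}(t)+(k+1)\,d_G(t)\le(2|F|+1)\,d_{G-F}(t). \tag{2}$$

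The size bound holds because $H$ is a union of $f+1$ forests.

Given $T$, the weights $w'$ take $O(m)$ time to compute. Chazelle's algorithm [5] finds a minimum spanning tree of a connected graph with $n$ vertices and $m$ edges in $O(m\,\alpha(m,n))$ time and linear space. We run it $f+1$ times on $G$, each time giving infinite weight to the edges already selected and dropping them from the output. This produces $M_0,\dots,M_f$ within the stated bounds. ∎

### 2.1 The Corresponding Oracle

The oracle of [4] answers a query $(F,t)$ with the $s$–$t$ path in an MSF of $H-F$. This path need not be shortest in $H-F$, so Theorem 3 does not bound its length directly. The same proof does.

**Corollary 4.** *Every MSF $M$ of $H-F$ satisfies*

$$d_M(t)\le k\,d_{G-F}(t)+(k+1)\,d_G(t)\le(2|F|+1)\,d_{G-F}(t).$$

*Proof.* Each edge of $T-F$ is the only edge of $w'$-weight $0$ that leaves the subtree of $T$ below it. Hence $T-F\subseteq M$ by the cut property.

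Use the labels $\varphi(v)=d_M(r(v))$. Lemma 1(a) then holds for the edges of $M$, with the same proof. In the proof of Lemma 2 this gives (1) for the edges of $M$, and the cut property extends (1) to all edges of $H-F$. The rest of that proof is unchanged, and (2) follows with $d_M(t)$ on the left. ∎
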